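\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
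\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Extremal Statistics of GOE/GUE Eigenvectors:\\ Observables of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum of a deterministic function over the eigenvectors of an $N\times N$ GOE or GUE matrix. For every measurable function, its law is within $\OO((\log N)^2/N)$, in Kolmogorov distance, of the law obtained from independent uniform unit vectors. This rate is optimal. For quadratic forms, Erd\H{o}s and McKenna proved that the eigenvectors can be replaced by independent Gaussian vectors when the rank is $\OO(N^{1/2-\delta})$. We show that the exact threshold is $N/\log N$, and that no restriction remains once the Gaussian vectors are normalized. We then find all limit laws of the largest quadratic form for arbitrary sequences of matrices, and give a necessary and sufficient condition on the spectrum for the limit to be Gumbel.
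\end{abstract}

\noindent\emph{Keywords and phrases:} Haar measure, extreme value statistics, Gumbel distribution, quantum unique ergodicity, hypercontractivity, Poisson approximation

\tableofcontents

\section{Introduction}

\subsection{Overview.}

Let $\bu_1,\dots,\bu_N$ be the unit eigenvectors of an $N\times N$ matrix from the Gaussian Orthogonal or Unitary Ensemble (GOE or GUE), and let $A_N$ be a deterministic self-adjoint matrix. Our subject is the large-$N$ behavior of
\begin{equation}\label{eqn:variables}
 M_N:=\max_{i=1}^N\ip{\bu_i,A_N\bu_i}\qquad\text{and}\qquad\max_{i=1}^N|\ip{\bu_i,A_N\bu_i}|.
\end{equation}
Erd\H{o}s and McKenna \cite{EM24} showed that the limit laws of these variables are unchanged if the $\sqrt N\bu_i$ are replaced by independent standard Gaussian vectors, provided that $\rank(A_N)=\OO(N^{1/2-\delta})$. They suggested that the exponent $1/2$ is critical for this replacement, and left open how far in the rank the Gumbel fluctuations persist.

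We answer both questions. The replacement is valid whenever
\[
 \rank(A_N)=\oo(N/\log N),
\]
and it fails for projections of rank comparable to $N/\log N$. The failure is caused only by the fluctuating lengths of the Gaussian vectors. Indeed, our main result, Theorem \ref{thm:main}, says that for \emph{every} function $f$ on the sphere, $\max_if(\bu_i)$ has nearly the same law as if the $\bu_i$ were independent. The error is $\OO((\log N)^2/N)$, uniformly in $f$, and this is optimal.

The variables \eqref{eqn:variables} are thus governed by the tail of a single quadratic form, whatever the rank. Here is one of the resulting limit theorems.

\begin{thm}\label{thm:intro}
Let $A_N$ be an orthogonal projection of rank $k=k_N$, where $\min(k,N-k)/(\log N)^3\to\infty$. Then, for GOE eigenvectors,
\[
 \sqrt{\frac{\log N}{k(1-k/N)}}\,\big(NM_N-k\big)-2\log N+\frac12\log(4\pi\log N)\to\Lambda\quad\text{in distribution},
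\]
where $\Lambda$ has the Gumbel law $\P(\Lambda\le x)=\exp(-e^{-x})$.
\end{thm}

More generally, Theorem \ref{thm:general} lists all limit laws of $M_N$, with no assumption on $A_N$, and says exactly when the limit is Gumbel. For nonzero projections this happens if and only if $N-k\to\infty$. Besides the Gumbel and Weibull laws found in \cite{EM24}, the list contains laws of none of the three classical types.

We use only that the eigenvectors are Haar distributed, so the results hold for all orthogonally or unitarily invariant ensembles.

\subsection{Previous results on extremal statistics of eigenvectors.}

Jiang \cite{Jia05} proved the Gumbel law for the largest entry of a Haar orthogonal matrix. Lakshminarayan, Tomsovic, Bohigas, and Majumdar \cite{LTBM08} computed the laws of the extreme components of a uniform complex unit vector, which amounts to the rank-one case of \eqref{eqn:variables}. The closest work to ours is \cite{EM24}. It obtains the limit laws of \eqref{eqn:variables} for matrices with a fixed list of nonzero eigenvalues, and for projections of rank about $N^\alpha$ with $\alpha<1/2$.

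For Wigner matrices there has been recent progress on the largest \emph{entry}. The Gumbel law for the largest entry of one eigenvector was proved by Bao, Bucht, and Schnelli \cite{BBS26} at the spectral edge, by Osman \cite{Osm26} at any fixed energy, and by Benigni and Lopatto \cite{BL26} at any fixed index. Osman also treats the largest entry of the whole eigenbasis, assuming four matching moments in the real case. These theorems do not concern observables of large rank. We know of no earlier proof of a limit law for \eqref{eqn:variables} beyond the range of \cite{EM24}, even for GOE or GUE.

\subsection{Previous results on independent approximations to Haar measure.}

Any $\oo(N)$ coordinates of a uniform unit vector are approximately Gaussian in total variation \cite{DF87}, and so is a $p\times q$ block of a Haar matrix when $pq=\oo(N)$ \cite{Jia06,JM19,Ste20}. These results do not apply to \eqref{eqn:variables}, which involves entire rows. The proof in \cite{EM24} builds instead on the Gram--Schmidt coupling analyzed in \cite{Jia05,Jia06}.

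Our approach is closer to work on sampling arbitrary subsets of the sphere. Goldstein, Lebowitz, Tumulka, and Zangh\`i \cite{GLTZ17} proved a law of large numbers for the fraction of a Haar basis that falls in a given set. Klartag and Regev \cite{KR11}, motivated by communication complexity, showed that even a very small set has nearly the correct measure inside a random subspace of dimension $N/2$. They also showed that two random orthogonal vectors hit such sets almost independently. Their method combines the Radon transform with hypercontractivity, used in the manner of Kahn, Kalai, and Linial \cite{KKL88}. We borrow it for Lemma \ref{lem:sampling}.

\subsection{Previous results on quadratic forms of eigenvectors.}

Write $\mathring A=A-N^{-1}(\Tr A)\Id$. Quantum unique ergodicity, or eigenstate thermalization, asserts that all the overlaps $\ip{\bu_i,\mathring A\bu_i}$ are small. For Wigner matrices it was proved, with the optimal power of $N$, in \cite{CES21}. Gaussian fluctuations of a single overlap were established in \cite{BL22,CES22}, among other works. In the Haar case, Meckes and Meckes \cite{MM20} proved Gaussian behavior for the empirical distribution of all $N$ overlaps. In the physics literature, a Gumbel law for the largest deviation has been derived by modelling the overlaps as independent Gaussians \cite{SHU21}. Theorem \ref{thm:diverging} justifies this model for the extremes of a Haar basis.

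\subsection{Organization and Notation.}

Section \ref{sec:results} states the results and reduces the main theorem to Proposition \ref{prop:decoupling}, which is proved in Section \ref{sec:decoupling}. Sections \ref{sec:diverging} and \ref{sec:general} contain the single-vector computations behind the limit laws.

We treat the real case ($\F=\R$, $\beta=1$) and the complex case ($\F=\mathbb C$, $\beta=2$) together, and set
\[
 \nu:=\beta/2.
\]
The eigenvectors carry independent uniform signs or phases, so that they are the columns of a Haar matrix. The unit sphere $\Sph\subset\F^N$ is equipped with its uniform probability measure, and $\bv$ is a uniform point of $\Sph$. The vectors $\by,\by_1,\dots,\by_N$ are independent standard Gaussians in $\F^N$, with $\E\|\by\|^2=N$. The variables $g_1,g_2,\dots$ are i.i.d.\ $\mathrm{Gamma}(\nu)$, with density $s^{\nu-1}e^{-s}/\Gamma(\nu)$, and $Z$ is an independent real standard Gaussian. If $A$ has eigenvalues $\lambda_1\le\dots\le\lambda_N$, then
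\begin{equation}\label{eqn:gamma}
 \ip{\by,A\by}\overset d=\frac1\nu\sum_j\lambda_jg_j,\qquad
 \ip{\bv,A\bv}\overset d=\frac{\sum_j\lambda_jg_j}{\sum_jg_j}.
\end{equation}
The Kolmogorov distance is $\dK(X,Y)=\sup_t|\P(X\le t)-\P(Y\le t)|$. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\E[X;B]=\E[X\one_B]$, and $\|\cdot\|_q$ is the $L^q$ norm. The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{sec:results} and \ref{sec:decoupling} they are absolute. Finally,
\[
 b_N:=2\log N-\tfrac12\log(4\pi\log N).
\]

\section{Results}\label{sec:results}

\subsection{Main result.}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $N\ge2$.
\begin{enumerate}
\item For every Borel function $f:\Sph\to\R$,
\begin{equation}\label{eqn:main1}
 \dK\Big(\max_{i=1}^Nf(\bu_i),\ \max_{i=1}^Nf\big(\by_i/\|\by_i\|\big)\Big)\le C\,\frac{(\log N)^2}{N}.
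\end{equation}
In particular, this applies to both variables in \eqref{eqn:variables}, for every self-adjoint $A_N$.
\item For every self-adjoint $N\times N$ matrix $A$,
\begin{equation}\label{eqn:main2}
 \dK\Big(\max_{i=1}^NN\ip{\bu_i,A\bu_i},\ \max_{i=1}^N\ip{\by_i,A\by_i}\Big)\le C\,\frac{(\rank(A)+\log N)\log N}{N}.
\end{equation}
The same bound holds with absolute values around both quadratic forms.
\end{enumerate}
\end{thm}

Neither the rate in the first part nor the range of ranks in the second can be improved.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item If $f(\bx)=|\ip{\mathbf e_1,\bx}|^2$, then the left-hand side of \eqref{eqn:main1} is at least $c(\log N)^2/N$ for all large $N$.
\item Let $A_N$ be an orthogonal projection of rank $k\le N/2$, with $k(\log N)/N\to\tau\in(0,\infty]$. Then, in distribution,
\begin{align*}
 \sqrt{\beta(\log N)/k}\,\Big(\max_{i=1}^N\ip{\by_i,A_N\by_i}-k\Big)-b_N&\to\Lambda,\\
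 \sqrt{\beta(\log N)/k}\,\Big(\max_{i=1}^NN\ip{\bu_i,A_N\bu_i}-k\Big)-b_N&\to\Lambda-\tau.
\end{align*}
For $\tau=\infty$, the second limit means divergence to $-\infty$ in probability.
\end{enumerate}
\end{thm}

\begin{rem}
Applying one affine map to two random variables does not increase their Kolmogorov distance. Hence \eqref{eqn:main2} gives the conclusion of \cite[Theorem 2.1]{EM24} for all ranks $\oo(N/\log N)$. The hypotheses made there that $\|A_N\|$ and the scaling constants be bounded are not needed, so the Weibull case, which required a separate argument, is included.

Two critical exponents for projections of rank $N^\alpha$ are introduced in \cite[Remark 2.4]{EM24}: $\alpha_{\mathrm{i.i.d.}}$, for the independent Gaussian approximation, and $\alpha_{\mathrm{Gumbel}}$, for Gumbel fluctuations. The first was expected to be $1/2$, and the second was left open. With approximation understood as agreement of limit laws, our results give
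\[
 \alpha_{\mathrm{i.i.d.}}=\alpha_{\mathrm{Gumbel}}=1.
\]
We compare distributions directly, and make no claim about the accuracy of the Gram--Schmidt coupling at these ranks. We also do not address the universality conjecture of \cite{EM24} for Wigner matrices.
\end{rem}

\subsection{Corollaries.}

We begin with matrices for which no single eigenvalue of $\mathring A_N$ matters. In this case the norming constants are explicit.

\begin{thm}\label{thm:diverging}
Suppose that $\mathring A_N\ne0$ and $(\log N)^3\|\mathring A_N\|^2/\Tr\mathring A_N^2\to0$. Then
\[
 N\sqrt{\frac{\beta\log N}{\Tr\mathring A_N^2}}\ \max_{i=1}^N\ip{\bu_i,\mathring A_N\bu_i}-b_N\to\Lambda\quad\text{in distribution}.
\]
\end{thm}

A projection of rank $k$ has $\|\mathring A\|\le1$ and $\Tr\mathring A^2=k(1-k/N)$, so Theorem \ref{thm:intro} is a special case.

Now let $A_N$ be any self-adjoint matrix that is not a multiple of the identity, with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Define $t_N\in(\lambda_1,\lambda_N)$ and $\theta_N\in(0,1/(\lambda_N-t_N))$ by
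\begin{equation}\label{eqn:ttheta}
 \P\big(\ip{\bv,A_N\bv}>t_N\big)=\frac1N,\qquad
 \sum_{j=1}^N\frac{\lambda_j-t_N}{1-\theta_N(\lambda_j-t_N)}=0.
\end{equation}
We check in Section \ref{sec:tilt} that these equations have unique solutions for large $N$. For $1\le m<N$, set
\[
 \bar\lambda_m:=\frac1{N-m}\sum_{j>m}\lambda_j,\qquad
 s_m:=\Big(\sum_{j>m}(\lambda_j-\bar\lambda_m)^2\Big)^{1/2},\qquad
 D_m(A_N):=N\prod_{j=1}^m\Big(\frac{s_m}{\bar\lambda_m-\lambda_j}\Big)^{\nu},
\]
with $D_m(A_N):=0$ if $s_m=0$. Let $\mathcal Y$ be the class of random variables
\begin{equation}\label{eqn:classY}
 Y=\omega_0Z+\sum_{j\ge1}\omega_j(g_j-\nu),\qquad\omega_j\in\R,\quad\sum_{j\ge0}\omega_j^2<\infty.
\end{equation}
For $Y\in\mathcal Y$ and an integer $m\ge1$, define the distribution function
\[
 H_{m,Y}(x):=\exp\big(-\E\,(Y-x)_+^{\nu m}\big).
\]
The choice $Y=0$ gives the Weibull law of index $\nu m$. As usual, two laws have the same \emph{type} if an increasing affine map carries one to the other.

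\begin{thm}\label{thm:general}
Let $(A_N)_{N\ge2}$ be any sequence of self-adjoint matrices, none a multiple of the identity.
\begin{enumerate}
\item Every subsequence has a further subsequence along which $\nu N\theta_N(M_N-t_N)$ converges in distribution, either to $\Lambda$ or to a law of the same type as some $H_{m,Y}$. Consequently, these are the only types of nondegenerate limits of $c_NM_N+d_N$ with $c_N>0$. Each of them occurs for some sequence $(A_N)$.
\item The following are equivalent:
\begin{enumerate}
\item $c_NM_N+d_N\to\Lambda$ in distribution for some $c_N>0$ and $d_N\in\R$;
\item $\nu N\theta_N(M_N-t_N)\to\Lambda$ in distribution;
\item $D_m(A_N)\to\infty$ for every fixed $m\ge1$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
The Gumbel law thus fails only if $A_N$ is, after a shift, very close to a negative semidefinite matrix of bounded rank. If $\lambda_1$ has multiplicity greater than $m$, then $s_m\ge\bar\lambda_m-\lambda_1>0$, and so $D_m(A_N)\ge N$. The limit is therefore Gumbel whenever the multiplicity of the smallest eigenvalue diverges. A projection of rank $N-m$ has $D_m=0$, so for nonzero projections the condition $N-\rank(A_N)\to\infty$ is necessary and sufficient.

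Non-classical limits appear already in rank two. For GOE and $A_N=\diag(-1,N^{-2},0,\dots,0)$, the computation at the end of Section \ref{sec:general} gives
\[
 \P(N^3M_N\le x)\to\exp\Big(-\sqrt{2/\pi}\ \E\,(Z^2-x)_+^{1/2}\Big).
\]
\end{rem}

\subsection{Main steps in the proof of Theorem \ref{thm:main}.}

The central estimate says that a product over a Haar basis has almost the same mean as a product over independent vectors.

\begin{prop}\label{prop:decoupling}
For every $N\ge2$ and every Borel function $h:\Sph\to[0,1]$,
\[
 \bigg|\,\E\prod_{i=1}^N\big(1-h(\bu_i)\big)-\big(1-\E h(\bv)\big)^N\bigg|\le C\,\frac{(\log N)^2}N.
\]
\end{prop}

To describe the proof, let $h$ be the indicator of a set of measure about $1/N$, and reveal the $\bu_i$ one at a time. The chance that $\bu_{j+1}$ hits the set is the measure of the set inside the orthogonal complement of $V_j=\operatorname{span}(\bu_1,\dots,\bu_j)$. This has relative fluctuations at most of order $(\log N)/\sqrt{N-j}$, which gives a total error $(\log N)/\sqrt N$. To square this error, we observe that given $V_j$, the first $j$ vectors are themselves a Haar basis of $V_j$. The bound just obtained, applied inside $V_j$, shows that their conditional probability of missing the set depends little on $V_j$. The error made at each step is then a covariance of two nearly constant quantities.

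For the second part of the theorem we also need a relative-error version of the density comparison of Diaconis and Freedman \cite{DF87}.

\begin{lem}\label{lem:density}
Let $k\ge1$, and suppose that $\eta:=(k+\log N)(\log N)/N$ is at most a small absolute constant. Let $B\subset\F^N$ be a Borel set defined in terms of the first $k$ coordinates. Then $p:=\P(\sqrt N\bv\in B)$ and $p':=\P(\by\in B)$ satisfy
\[
 |p-p'|\le C\eta p'+2N^{-2}.
\]
\end{lem}

\begin{proof}
Put $\kappa=\nu k$ and $n=\nu N$, and let $r$ be $\nu$ times the squared norm of the first $k$ coordinates. For $\by$ it is $\mathrm{Gamma}(\kappa)$, and for $\sqrt N\bv$ it is $n$ times a $\mathrm{Beta}(\kappa,n-\kappa)$ variable. Both laws on $\F^k$ are rotation invariant. The spherical one therefore has density
\[
 \varrho(r)=\text{const}\cdot e^r(1-r/n)_+^{n-\kappa-1}
\]
with respect to the Gaussian one, and $(\log\varrho)'(r)=(\kappa+1-r)/(n-r)$ for $r<n$.

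Let $I=\{r\ge0:|r-\kappa|\le4\sqrt{N\eta}\}$. Under the Gaussian law, $\P(|r-\kappa|\ge\sqrt{2\kappa x}+x)\le2e^{-x}$ by \cite[Lemma 1]{LM00}. Taking $x=2\log N$, we see that $I$ has Gaussian probability at least $1-2N^{-2}$. Hence $\inf_I\varrho\le(1-2N^{-2})^{-1}$. The global maximum of $\varrho$ is at least one, and is attained at $\kappa+1\in I$. For small $\eta$ we have $I\subset[0,n/2]$, so $\log\varrho$ varies by at most $C\eta$ on $I$. It follows that $\varrho\le1+C\eta$ everywhere and $\varrho\ge1-C\eta$ on $I$. Integrate over $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part is Proposition \ref{prop:decoupling} with $h=\one_{\{f>t\}}$.

For the second part, we may assume that $k=\rank(A)\ge1$, that $A$ is diagonal with its nonzero entries first, and that $\eta$ is small. Apply Lemma \ref{lem:density} to $B=\{\bx:\ip{\bx,A\bx}>t\}$ or $B=\{\bx:|\ip{\bx,A\bx}|>t\}$. Since $\min(p,p')\ge p'/2-2N^{-2}$,
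\[
 |(1-p)^N-(1-p')^N|\le N|p-p'|\,e^{-(N-1)\min(p,p')}\le C(\eta Np'+N^{-1})e^{-Np'/4}\le C\eta.
\]
Together with the first part, this gives \eqref{eqn:main2}.
\end{proof}

\begin{rem}
Proposition \ref{prop:decoupling} controls more than the maximum. With $h=1-e^{-\varphi\circ f}$ and $\varphi\ge0$, it compares the Laplace functional of $\sum_i\delta_{f(\bu_i)}$ with that of an i.i.d.\ sample. So in each of our limit theorems, with limiting distribution function $H$, the rescaled quadratic forms converge to the Poisson process that has on average $-\log H(x)$ points in $(x,\infty)$.

Next take $h=\one_{\{f<s\}}+\one_{\{f>t\}}$ with $s\le t$, and note that $0\le(1-p)^N(1-q)^N-(1-p-q)^N\le1/N$ whenever $p,q\ge0$ and $p+q\le1$. This shows that the events $\{\min_if(\bu_i)\ge s\}$ and $\{\max_if(\bu_i)\le t\}$ are independent up to an error $C(\log N)^2/N$. The law of the second variable in \eqref{eqn:variables} can therefore be read off from the laws of $M_N$ for $A_N$ and $-A_N$.
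\end{rem}

\section{Decoupling the Eigenvectors: Proof of Proposition \ref{prop:decoupling}}\label{sec:decoupling}

\subsection{Preliminaries.}

We use three classical facts.

\emph{Harmonic analysis on projective space} \cite{Koo73,DGS75}. Let $N\ge3$. Call a function on $\Sph$ phase invariant if it is unchanged when its argument is multiplied by a unimodular scalar in $\F$. The real phase-invariant functions in $L^2(\Sph)$ form an orthogonal sum $\bigoplus_{k\ge0}\mathcal H_k$. Here $\mathcal H_k$ consists of the phase-invariant harmonic polynomials that are homogeneous of degree $2k$ in the $\beta N$ real coordinates. The Funk--Hecke formula states that for $f\in\mathcal H_k$, the average of $f$ over $\{\bx'\in\Sph:|\ip{\bx,\bx'}|^2=s\}$ equals $P_k(s)f(\bx)$, where $P_k$ is the normalized Jacobi polynomial
\begin{equation}\label{eqn:jacobi}
 P_k(s)=\sum_{l=0}^k\frac{(-k)_l\,(k+\nu N-1)_l}{(\nu(N-1))_l\ l!}\,(1-s)^l.
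\end{equation}

\emph{The Pfaff--Saalsch\"utz identity} \cite[Theorem 2.2.6]{AAR99}:
\begin{equation}\label{eqn:saal}
 \sum_{l=0}^k\frac{(-k)_l(x)_l(y)_l}{(z)_l\,(1+x+y-z-k)_l\ l!}=\frac{(z-x)_k(z-y)_k}{(z)_k(z-x-y)_k}.
\end{equation}

\emph{Gaussian hypercontractivity} \cite[Chapter 5]{Jan97}. If $f$ is a polynomial of degree at most $2k$ in the real coordinates and $q\ge2$, then
\begin{equation}\label{eqn:hypG}
 \|f(\by)\|_q\le(q-1)^k\|f(\by)\|_2.
\end{equation}
If $f$ is homogeneous of degree $2k$, then $f(\by)$ is the product of the independent variables $\|\by\|^{2k}$ and $f(\by/\|\by\|)$. The $L^q$ norm of the first is at least its $L^2$ norm, so on the sphere
\begin{equation}\label{eqn:hyp}
 \|f\|_q\le q^k\|f\|_2\qquad\text{for }f\in\mathcal H_k,\ q\ge2.
\end{equation}

From now on $h:\Sph\to[0,1]$ is a Borel function. For a nonzero subspace $V\subset\F^N$, let $h_V$ be the average of $h$ over the unit sphere of $V$. Set
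\[
 p:=\E h(\bv),\qquad L:=\log(e^2/p)\ge2,\qquad
 \Err_N(h):=\E\prod_{i=1}^N(1-h(\bu_i))-(1-p)^N.
\]
If $p=0$, then $\Err_N(h)=0$, so we assume $p>0$. The function $\psi(x):=x\log^2(e^2/x)$, with $\psi(0)=0$, is increasing and concave on $[0,1]$, and $\psi(p)=pL^2$.

\subsection{Averages over a random subspace.}

The next lemma is a variance form of the sampling theorem of \cite{KR11}. We need it for subspaces of every dimension.

\begin{lem}\label{lem:sampling}
Let $V$ be a uniformly random subspace of $\F^N$ of dimension $d$. Then $\E h_V=p$, and
\begin{align}
 \|h_V-p\|_2&\le5pL/\sqrt d&&\text{if }d\ge25L^2,\label{eqn:L2}\\
 \|h_V-p\|_1&\le10pL/\sqrt d&&\text{for all }d\ge1.\label{eqn:L1}
\end{align}
\end{lem}

\begin{proof}
Rotation invariance gives $\E h_V=p$, and hence $\|h_V-p\|_1\le2p$. This proves \eqref{eqn:L1} for $d<25L^2$, so it suffices to prove \eqref{eqn:L2}. Averaging $h$ over phases does not change $h_V$. We may therefore write $h=\sum_kh_k$ with $h_k\in\mathcal H_k$ and $h_0=p$.

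Given $V$, let $\bx,\bx'$ be independent uniform unit vectors in $V$, so that $\E h_V^2=\E h(\bx)h(\bx')$. Each of $\bx,\bx'$ is uniform on $\Sph$. Given $\bx$, the law of $\bx'$ is invariant under the stabilizer of $\bx$, and $s=|\ip{\bx,\bx'}|^2$ is $\mathrm{Beta}(\nu,\nu(d-1))$. The Funk--Hecke formula gives
\[
 \Var h_V=\sum_{k\ge1}\mu_k\|h_k\|_2^2,\qquad\mu_k:=\E P_k(s).
\]
Insert $\E(1-s)^l=(\nu(d-1))_l/(\nu d)_l$ into \eqref{eqn:jacobi}, and apply \eqref{eqn:saal} with $x=k+\nu N-1$, $y=\nu(d-1)$, $z=\nu d$. The result is
\[
 \mu_k=\frac{(\nu)_k\,(\nu(N-d))_k}{(\nu d)_k\,(\nu(N-1))_k}.
\]
Since $\nu\ge1/2$, the inequality of arithmetic and geometric means yields
\begin{equation}\label{eqn:mu}
 0\le\mu_k\le\frac{(\nu)_k}{(\nu d)_k}\le\frac{1\cdot3\cdots(2k-1)}{d^k}\le\Big(\frac kd\Big)^k.
\end{equation}

For $q\ge2$, H\"older's inequality, the bound $0\le h\le1$, and \eqref{eqn:hyp} give
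\[
 \|h_k\|_2^2=\E h(\bv)h_k(\bv)\le p^{1-1/q}q^k\|h_k\|_2.
\]
For $1\le k\le L$ choose $q=2L/k$. Then $p^{-2/q}\le e^k$, so $\|h_k\|_2^2\le p^2e^k(2L/k)^{2k}$. As $d\ge25L^2$,
\[
 \sum_{1\le k\le L}\mu_k\|h_k\|_2^2\le p^2\sum_{k\ge1}\Big(\frac{4eL^2}d\Big)^k\le\frac{20p^2L^2}d.
\]
For the other terms put $k_0=\lfloor L\rfloor+1$, so that $k_0/d\le2L/d\le1/e$. The ratio $(\nu)_k/(\nu d)_k$ decreases in $k$, and $\|h\|_2^2\le p$. By \eqref{eqn:mu},
\[
 \sum_{k\ge k_0}\mu_k\|h_k\|_2^2\le p\Big(\frac{k_0}d\Big)^{k_0}\le p\,\frac{2L}d\,e^{1-L}\le\frac{p^2L}d.
\]
Adding the two bounds proves \eqref{eqn:L2}.
\end{proof}

\subsection{Two dimension-free bounds.}

Let $V_j=\operatorname{span}(\bu_1,\dots,\bu_j)$. Both $V_j$ and $V_j^\perp$ are uniformly random subspaces. Haar measure is invariant under right multiplication by block-diagonal matrices. Hence, given $V_j$, the families $(\bu_1,\dots,\bu_j)$ and $(\bu_{j+1},\dots,\bu_N)$ are independent Haar bases of $V_j$ and $V_j^\perp$. For $0\le j<N$ define
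\[
 \Pi_j:=\prod_{i\le j}(1-h(\bu_i)),\qquad G_j:=\E[\Pi_j\mid V_j],
\]
and
\begin{equation}\label{eqn:T}
 T_j:=\E\big[\Pi_j\,(p-h(\bu_{j+1}))\big]=\E\big[G_j\,(p-h_{V_j^\perp})\big].
\end{equation}
As in the classical approach to Poisson approximation through conditional probabilities \cite{Fre74}, we replace one factor at a time. The sum telescopes to
\begin{equation}\label{eqn:telescope}
 \Err_N(h)=\sum_{j=0}^{N-1}(1-p)^{d-1}T_j,\qquad\text{where }d=d(j):=N-j.
\end{equation}
We keep the abbreviation $d=N-j$. Splitting the following sum at $d=1/p$ shows that
\begin{equation}\label{eqn:weights}
 \sum_{d\ge1}\frac{(1-p)^{d-1}}{\sqrt d}\le\frac3{\sqrt p}.
\end{equation}

\begin{lem}\label{lem:first}
For every $N\ge1$ and every $h$, we have $|\Err_N(h)|\le30\sqrt{\psi(p)}$.
\end{lem}

\begin{proof}
Since $0\le G_j\le1$, \eqref{eqn:L1} gives $|T_j|\le10pL/\sqrt d$. Now use \eqref{eqn:telescope} and \eqref{eqn:weights}.
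\end{proof}

This bound can be fed back into \eqref{eqn:T}. Indeed, after identifying $V_j$ isometrically with $\F^j$, we have
\begin{equation}\label{eqn:inside}
 G_j=(1-h_{V_j})^j+\Err_j(h|_{V_j})\qquad\text{for }j\ge1.
\end{equation}

\begin{lem}\label{lem:second}
For every $N\ge1$ and every $h$,
\begin{equation}\label{eqn:Tbound}
 |T_j|\le175\,p^{3/2}L^2/\sqrt d\qquad\text{if }d\ge25L^2,
\end{equation}
and $|\Err_N(h)|\le550\,\psi(p)$.
\end{lem}

\begin{proof}
We first show that, for all $j$,
\begin{equation}\label{eqn:varG}
 \sqrt{\Var G_j}\le35L\sqrt p.
\end{equation}
If $j<25L^2$, this follows from $\E(1-G_j)^2\le\E(1-\Pi_j)\le jp$. Let $j\ge25L^2$. By \eqref{eqn:inside}, Lemma \ref{lem:first}, and the concavity of $\psi$,
\[
 \|G_j-(1-h_{V_j})^j\|_2\le30\sqrt{\E\psi(h_{V_j})}\le30L\sqrt p.
\]
The function $x\mapsto(1-x)^j$ is convex and decreasing on $[0,1]$. Among its chords with one endpoint at $p$, the steepest is therefore the one ending at $0$. Its slope has modulus $(1-(1-p)^j)/p\le\min(j,1/p)\le\sqrt{j/p}$. By \eqref{eqn:L2},
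\[
 \|(1-h_{V_j})^j-(1-p)^j\|_2\le\sqrt{j/p}\,\|h_{V_j}-p\|_2\le5L\sqrt p.
\]
This proves \eqref{eqn:varG}.

Since $p-h_{V_j^\perp}$ is centered, $T_j$ is a covariance. So \eqref{eqn:Tbound} follows from Cauchy--Schwarz, \eqref{eqn:varG}, and \eqref{eqn:L2}. For $d<25L^2$ we use $|T_j|\le p$, which holds because $T_j$ is a difference of two numbers in $[0,p]$. Then \eqref{eqn:telescope} and \eqref{eqn:weights} give $|\Err_N(h)|\le25pL^2+525pL^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decoupling}.}

We first dispose of large $p$. If $p>p_0:=(\log N)/N$, put $h'=(p_0/p)h\le h$. Both terms in $\Err_N(h)$ then lie between $0$ and $(1-p_0)^N+|\Err_N(h')|$, so
\[
 |\Err_N(h)|\le N^{-1}+|\Err_N(h')|.
\]
It therefore suffices to treat $p\le p_0$. Combined with Lemma \ref{lem:second}, this reduction already gives
\begin{equation}\label{eqn:cubic}
 \sup_h|\Err_N(h)|\le C(\log N)^3/N\qquad\text{for all }N\ge2.
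\end{equation}
It remains to remove one logarithm. Lemma \ref{lem:second} does this when $p\le1/N$. We may thus assume that
\[
 1\le Np\le\log N,
\]
and that $N$ is so large that $L\le2\log N$ and $25L^2\le N/2$. We split \eqref{eqn:telescope} into pieces and bound each by $CL^2/N$.

By \eqref{eqn:Tbound}, the terms with $j<N/2$ contribute at most
\[
 CNe^{-Np/2}\,\frac{p^{3/2}L^2}{\sqrt N}=C(Np)^{3/2}e^{-Np/2}\,\frac{L^2}N\le\frac{CL^2}N.
\]
For $j\ge N/2$, let $B_j=\{h_{V_j}<p/2\}$ and $R_j=\one_{B_j^c}(1-h_{V_j})^j$. Since $B_j$ is determined by $V_j$, we have $T_j=T_j^{(1)}+T_j^{(2)}+T_j^{(3)}$, where
\begin{align*}
 T_j^{(1)}&=\E\big[\Pi_j\,(p-h(\bu_{j+1}));B_j\big],\\
 T_j^{(2)}&=\E\big[(G_j-(1-h_{V_j})^j)(p-h_{V_j^\perp});B_j^c\big],\\
 T_j^{(3)}&=\E\big[R_j\,(p-h_{V_j^\perp})\big].
\end{align*}

\emph{The terms $T_j^{(1)}$.} The sequence $h_{V_j}=\E[h(\bu_1)\mid\bu_{j+1},\dots,\bu_N]$ is a martingale as $j$ decreases. By Doob's maximal inequality and \eqref{eqn:L2}, the event $B=\bigcup_{j\ge N/2}B_j$ satisfies
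\[
 \P(B)\le4p^{-2}\Var h_{V_{\lceil N/2\rceil}}\le200L^2/N.
\]
Moreover, $\sum_{d\ge1}p(1-p)^{d-1}=1$, and $\sum_j\Pi_jh(\bu_{j+1})=1-\prod_{i\le N}(1-h(\bu_i))\le1$. Hence
\[
 \sum_{j\ge N/2}(1-p)^{d-1}|T_j^{(1)}|\le2\P(B)\le CL^2/N.
\]

\emph{The terms $T_j^{(2)}$.} By \eqref{eqn:inside} and \eqref{eqn:cubic}, the first factor is at most $C(\log N)^3/N$ in modulus. By \eqref{eqn:L1} and \eqref{eqn:weights}, these terms contribute at most $CL\sqrt p\,(\log N)^3/N\le C/N$.

\emph{The terms $T_j^{(3)}$.} We have $0\le R_j\le e^{-Np/4}$. The terms with $d<25L^2$ therefore contribute at most $50L^2pe^{-Np/4}\le CL^2/N$. For the rest we use
\[
 |R_j-(1-p)^j|\le CNe^{-Np/4}\,|h_{V_j}-p|.
\]
On $B_j^c$ this is the mean value theorem. On $B_j$ it holds because the left-hand side is at most $e^{-Np/2}$, while $N|h_{V_j}-p|\ge Np/2\ge1/2$. Subtracting the constant $(1-p)^j$ from $R_j$ does not change $T_j^{(3)}$. So for $d\ge25L^2$, Cauchy--Schwarz and two applications of \eqref{eqn:L2} give
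\[
 |T_j^{(3)}|\le CNe^{-Np/4}\,\frac{pL}{\sqrt N}\,\frac{pL}{\sqrt d}.
\]
By \eqref{eqn:weights}, these terms contribute at most $C(Np)^{3/2}e^{-Np/4}L^2/N\le CL^2/N$. This completes the proof. \qed

\subsection{The lower bound.}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 1]
Let $\xi_i=|\ip{\mathbf e_1,\bu_i}|^2$, let $F$ be the distribution function of $\xi_1$, and put $\bar F=1-F$. The distance to be bounded is $\Delta=\sup_s|\P(\max_i\xi_i\le s)-F(s)^N|$.

Let $R$ be an independent $\mathrm{Gamma}(\nu N)$ variable. A row of a Haar matrix is uniform on $\Sph$, so the $R\xi_i$ are i.i.d.\ $\mathrm{Gamma}(\nu)$. Choose $t$ with $\P(g_1>t)=1/N$; then $t\sim\log N$. The variable $X=F(t/R)$ has mean $x_0:=1-1/N$, and $\P(\max_i\xi_i\le t/R)=x_0^N$. Conditioning on $R$, we obtain
\[
 \Delta\ge\E X^N-x_0^N=\E\chi(X),\qquad\chi(x):=x^N-x_0^N-Nx_0^{N-1}(x-x_0).
\]
The function $\chi$ is convex on $[0,1]$, vanishes to second order at $x_0$, and satisfies $\chi''\ge cN^2$ on $[1-2/N,1]$. Hence
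\begin{equation}\label{eqn:jensen}
 \Delta\ge c\,\E\min\big(|N\bar F(t/R)-1|,1\big)^2.
\end{equation}

The density $F'(s)$ is proportional to $s^{\nu-1}(1-s)^{b-1}$, where $b=\nu(N-1)$. As $s^{\nu-1}$ is nonincreasing, $\bar F\le F'/b$ on $(0,1)$. Define $s_0$ by $\bar F(s_0)=1/N$. Then $|\log(N\bar F(s))|\ge b|s-s_0|$ for all $s>0$, and so
\[
 \min\big(|N\bar F(s)-1|,1\big)\ge\tfrac12\min\big(b|s-s_0|,1\big).
\]
By the central limit theorem, the distribution function of $(\nu N)^{3/2}(1/R-1/(\nu N))$ converges uniformly to that of $Z$. An interval of length two has standard Gaussian measure less than $0.7$. Thus, for large $N$, we have $|t/R-s_0|\ge t(\nu N)^{-3/2}$ with probability at least $1/4$. On this event $b|t/R-s_0|\ge c(\log N)/\sqrt N$, and \eqref{eqn:jensen} gives the claim.
\end{proof}

\section{Gaussian Computations: Diverging Rank}\label{sec:diverging}

By Theorem \ref{thm:main}, for any Borel functions $f_N$ and any $x\in\R$,
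\begin{equation}\label{eqn:criterion}
 N\,\P(f_N(\bv)>x)\to\Theta\qquad\text{implies}\qquad\P\Big(\max_{i=1}^Nf_N(\bu_i)\le x\Big)\to e^{-\Theta}.
\end{equation}
Only tail estimates for one vector remain. The one needed in this section is a case of Cram\'er's theorem on moderate deviations, whose short proof we recall.

\begin{lem}\label{lem:cramer}
Let $X=\sum_{j=1}^N\omega_j(g_j-\nu)$ have variance one, and put $\delta=\max_j|\omega_j|$, where the coefficients may depend on $N$. If $z=z_N\to\infty$ and $\delta z^3\to0$, then $\P(X>z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$.
\end{lem}

\begin{proof}
The function $K(z)=\log\E e^{zX}=-\nu\sum_j(\log(1-z\omega_j)+z\omega_j)$ satisfies
\[
 K(z)=z^2/2+\OO(\delta z^3),\qquad K'(z)=z+\OO(\delta z^2),\qquad K''(z)=1+\OO(\delta z).
\]
Under the measure $\P_z$ with density $e^{zX-K(z)}$, the variables $(1-z\omega_j)g_j$ are i.i.d.\ $\mathrm{Gamma}(\nu)$, and $X$ has mean $K'(z)$ and variance $K''(z)$. By the Berry--Esseen theorem, the $\P_z$-law of $X-z$ is within $\OO(\delta z^2)$ of the standard Gaussian law in Kolmogorov distance. The function $s\mapsto e^{-zs}\one_{\{s>0\}}$ has total variation two, so
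\[
 \P(X>z)=e^{K(z)-z^2}\,\E_z\big[e^{-z(X-z)};X>z\big]
 =e^{K(z)-z^2}\big(e^{z^2/2}\,\P(Z>z)+\OO(\delta z^2)\big).
\]
Finally, $e^{z^2/2}\P(Z>z)\sim1/(z\sqrt{2\pi})$, whereas $\delta z^2=\oo(1/z)$.
\end{proof}

Fix $x\in\R$ and set $z=(b_N+x)/\sqrt{2\log N}$. A direct calculation gives
\begin{equation}\label{eqn:level}
 Ne^{-z^2/2}/(z\sqrt{2\pi})\to e^{-x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diverging}]
Shift and scale $A_N$ so that $\sum_j\lambda_j=0$ and $\nu\sum_j\lambda_j^2=1$. The hypothesis becomes $z^3\max_j|\lambda_j|\to0$. By \eqref{eqn:criterion}, it suffices to show that $N\P(\nu N\ip{\bv,A_N\bv}>z)\to e^{-x}$. By \eqref{eqn:gamma},
\[
 \P\big(\nu N\ip{\bv,A_N\bv}>z\big)=\P\Big(\sum_j\Big(\lambda_j-\frac z{\nu N}\Big)(g_j-\nu)>z\Big).
\]
The sum on the right has variance $1+z^2/(\nu N)$. After dividing by its standard deviation, we can apply Lemma \ref{lem:cramer} at a level $z(1+\OO((\log N)/N))$. This change of level does not affect \eqref{eqn:level}.
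\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 2]
We have $\sqrt{\nu/k}\,(\ip{\by,A_N\by}-k)\overset d=(\nu k)^{-1/2}\sum_{j\le k}(g_j-\nu)$. The first limit therefore follows from Lemma \ref{lem:cramer} and \eqref{eqn:level}. By Theorem \ref{thm:diverging}, the second variable equals
\[
 \sqrt{1-k/N}\,\Lambda_N-b_N\big(1-\sqrt{1-k/N}\big),
\]
where $\Lambda_N\to\Lambda$ in distribution. If $\tau<\infty$, then $k/N\to0$ and $b_N(1-\sqrt{1-k/N})\to\tau$. If $\tau=\infty$, the latter quantity is at least $b_Nk/(2N)\to\infty$.
\end{proof}

\section{Gaussian Computations: General Spectrum}\label{sec:general}

We now prove Theorem \ref{thm:general}. We tilt the ratio in \eqref{eqn:gamma} at its saddle point, a classical device \cite{Dan54}. The limit law then depends on whether the variance after tilting diverges or stays bounded.

\subsection{Preliminaries.}\label{sec:tilt}

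The following properties of the class \eqref{eqn:classY} are standard. The second describes limits in the second Wiener chaos; compare \cite{NP12}.

\begin{lem}\label{lem:chaos}
\begin{enumerate}
\item If $Y\in\mathcal Y$ and $q\ge2$, then $\|Y\|_q\le(q-1)\|Y\|_2$. If also $Y\ne0$, then $\P(Y>0)\ge1/324$.
\item Let $Y_N=\sum_{j\ge1}\omega_{N,j}(g_j-\nu)$ have bounded variance, with $|\omega_{N,j}|$ nonincreasing in $j$. Along a subsequence, $\omega_{N,j}\to\omega_j$ for each $j\ge1$, and $Y_N$ converges in distribution to a variable $Y$ of the form \eqref{eqn:classY} with these $\omega_j$ and with $\Var Y=\lim\Var Y_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $g_j$ is half a sum of $\beta$ squared standard Gaussians, so the moment bound follows from \eqref{eqn:hypG} and Fatou's lemma. Since $Y$ is centered, Cauchy--Schwarz and H\"older's inequality give
\[
 \P(Y>0)\ge\frac{(\E Y_+)^2}{\|Y\|_2^2}=\frac{\|Y\|_1^2}{4\|Y\|_2^2}\ge\frac{\|Y\|_2^4}{4\|Y\|_4^4}\ge\frac1{324}.
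\]
For the second part, choose a subsequence along which the variance and all coefficients converge, and put $\omega_0^2=\lim\Var Y_N-\nu\sum_{j\ge1}\omega_j^2\ge0$. The coefficients with $j>n$ are $\OO(n^{-1/2})$, uniformly in $N$. For fixed $\xi$, that part of the sum therefore has characteristic function $\exp(-\frac{\nu\xi^2}2\sum_{j>n}\omega_{N,j}^2+\OO(n^{-1/2}))$. Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

The law of $\ip{\bv,A_N\bv}$ has no atoms and has support $[\lambda_1,\lambda_N]$, so $t_N$ in \eqref{eqn:ttheta} is well defined. By \eqref{eqn:gamma} and Lemma \ref{lem:chaos}, $\ip{\bv,A_N\bv}$ exceeds $N^{-1}\Tr A_N$ with probability at least $1/324$. Hence $t_N>N^{-1}\Tr A_N$ for $N>324$. As a function of $\theta$, the sum in \eqref{eqn:ttheta} is then negative at zero, strictly increasing, and divergent at $1/(\lambda_N-t_N)$. So $\theta_N$ is well defined too.

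Suppressing the dependence on $N$, put
\[
 a_j:=\theta_N(\lambda_j-t_N)<1,\qquad w_j:=\frac{a_j}{1-a_j}>-1.
\]
Both are nondecreasing in $j$. We have $1+w_j=(1-a_j)^{-1}$ and $\sum_jw_j=0$. Define
\[
 W:=\sum_jw_jg_j=\sum_jw_j(g_j-\nu),\qquad\sigma^2:=\Var W=\nu\sum_jw_j^2,\qquad\Phi(x):=\E[e^{-W};W>x],
\]
and
\[
 J:=\nu\sum_j\log(1-a_j)=\nu\sum_j\big(w_j-\log(1+w_j)\big).
\]
The variable whose tail we need is
\[
 \zeta:=\nu N\theta_N\big(\ip{\bv,A_N\bv}-t_N\big)\overset d=\nu N\,\frac{\sum_ja_jg_j}{\sum_jg_j}.
\]

\begin{lem}\label{lem:tilt}
We have $e^J=N\Phi(0)\le N$ and $\sigma\le C\log N$. For fixed $x\in\R$ and $\varepsilon>0$,
\begin{equation}\label{eqn:sandwich}
 \Phi(x+\varepsilon)-\OO(N^{-1/2})\le\Phi(0)\,N\P(\zeta>x)\le\Phi(x-\varepsilon)+\OO(N^{-1/2}).
\end{equation}
\end{lem}

\begin{proof}
For any Borel function $F\ge0$, a change of variables gives
\begin{equation}\label{eqn:substitution}
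 \E F(g_j)=(1+w_j)^\nu\,\E\big[F((1+w_j)g_j)\,e^{-w_jg_j}\big].
\end{equation}
Apply this in every coordinate, and note that $a_j(1+w_j)=w_j$. We obtain
\begin{equation}\label{eqn:tilted}
 \P(\zeta>x)=e^{-J}\,\E[e^{-W};W>xS],\qquad S:=\frac1{\nu N}\sum_j(1+w_j)g_j.
\end{equation}
At $x=0$ this reads $e^J=N\Phi(0)$, and clearly $\Phi(0)\le1$. Since
\begin{equation}\label{eqn:rate}
 w-\log(1+w)\ge c\min(w^2,|w|)\qquad\text{for }w>-1,
\end{equation}
we deduce that
\[
 \sigma^2\le\sum_{|w_j|\le1}w_j^2+\Big(\sum_{w_j>1}w_j\Big)^2\le C(J+J^2)\le C(\log N)^2.
\]

Now $\E S=1$ and $\Var S=(\nu N+\sigma^2)/(\nu N)^2$. So the event $\Omega=\{|x|\,|S-1|\le\varepsilon\}$ has $\P(\Omega^c)=\OO(1/N)$. Also $\max_j(1+w_j)\le C\log N$ and $\sum_j(1+w_j)=N$, so for large $N$,
\[
 \E e^{2|x|S}=\prod_j\Big(1-\frac{2|x|(1+w_j)}{\nu N}\Big)^{-\nu}\le e^{4|x|}.
\]
The expectation in \eqref{eqn:tilted} lies between $\Phi(x+\varepsilon)-e^{|x|}\P(\Omega^c)$ and $\Phi(x-\varepsilon)+\E[e^{|x|S};\Omega^c]$. Cauchy--Schwarz finishes the proof.
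\end{proof}

The quantity $D_m$ is invariant under increasing affine maps of the spectrum, so we may compute it from the $a_j$. For a given $m$, write $\bar a$ for the mean of $a_{m+1},\dots,a_N$, and $s^2=\sum_{j>m}(a_j-\bar a)^2$. When $s>0$,
\begin{equation}\label{eqn:Dm}
 D_m(A_N)=Ns^{\nu m}\prod_{j\le m}(\bar a-a_j)^{-\nu}.
\end{equation}
In the next two subsections, $N$ may run through any subsequence.

\subsection{The Gumbel case.}

We need a local limit theorem at the mean. The limit need not be Gaussian, since a few $w_j$ may carry all of the variance.

\begin{lem}\label{lem:local}
Suppose that $\sigma\to\infty$. Along a further subsequence, the density $\rho_N$ of $W/\sigma$ converges uniformly in a neighborhood of zero to a continuous function $\rho$ with $\rho(0)>0$.
\end{lem}

\begin{proof}
Gamma laws are self-decomposable, and this property is preserved by real scalings and independent sums. Every self-decomposable law on $\R$ is unimodal \cite{Yam78}: its distribution function is convex to the left of some point, called a mode, and concave to the right. So $W/\sigma$ is unimodal, and so is any weak limit.

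Let $\omega_{N,j}$ be the numbers $w_j/\sigma$ in order of decreasing modulus. By Lemma \ref{lem:chaos} we may assume that $\omega_{N,j}\to\omega_j$ and $W/\sigma\to Y$, where $Y$ is as in \eqref{eqn:classY} and $\Var Y=1$. Since $w_j>-1$ and $\sigma\to\infty$, we have $\omega_1\ge\omega_2\ge\dots\ge0$. Put $r=1+1/\nu\in\{2,3\}$.

Suppose first that $\omega_0\ne0$ or $\omega_r>0$. Then $\sum_{j\ge r}\omega_{N,j}^2$ is bounded away from zero for large $N$. The $r$-th elementary symmetric polynomial of the $\omega_{N,j}^2$ is at least $(\sum_{j\ge r}\omega_{N,j}^2)^r/r!$. Hence
\[
 |\E e^{\mathrm i\xi W/\sigma}|=\prod_j(1+\omega_{N,j}^2\xi^2)^{-\nu/2}\le(1+c\,\xi^{2r})^{-\nu/2}.
\]
This is integrable, because $r\nu>1$. By Fourier inversion and dominated convergence, $\rho_N$ converges uniformly to a continuous density $\rho$ of $Y$. This density is unimodal and has mass on both sides of zero, so $\rho(0)>0$.

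Otherwise $Y=\sum_{j\le n}\omega_jg_j-\mu$, where $1\le n\le1/\nu$, the $\omega_j$ are positive, and $\mu>0$. The sum $\sum_{j\le n}\omega_jg_j$ is the product of $\sum_{j\le n}g_j$ and an independent variable with values in $[\omega_n,\omega_1]$. The first factor is $\mathrm{Gamma}(n\nu)$ with $n\nu\le1$. So $Y$ has a density $\rho$ that is continuous, positive, and strictly decreasing on $(-\mu,\infty)$. In particular, the distribution function of $Y$ is not convex on $(-\mu,-\mu/2)$. For large $N$ the modes of $W/\sigma$ must then be at most $-\mu/2$, and the distribution function of $W/\sigma$ is concave on $(-\mu/2,\infty)$. When concave functions converge pointwise to a $C^1$ function on an open interval, their derivatives converge locally uniformly. This proves the lemma.
\end{proof}

\begin{lem}\label{lem:gumbel}
If $\sigma\to\infty$, then $N\P(\zeta>x)\to e^{-x}$ for every $x$, and $D_m(A_N)\to\infty$ for every $m$.
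\end{lem}

\begin{proof}
It suffices to prove the first claim along subsequences as in Lemma \ref{lem:local}. Let the convergence there be uniform on $[-\delta,\delta]$. Then
\[
 \sigma\Phi(x)=\int_x^{\delta\sigma}e^{-u}\rho_N(u/\sigma)\diff u+\OO(\sigma e^{-\delta\sigma})\to\rho(0)e^{-x}.
\]
Since $\sigma\le C\log N$, the errors in \eqref{eqn:sandwich} are $\oo(\Phi(0))$. Divide \eqref{eqn:sandwich} by $\Phi(0)$, and let $N\to\infty$ and then $\varepsilon\to0$.

For the second claim, fix $m$ and let $\bar w$ be the mean of $w_{m+1},\dots,w_N$. From $\sum_jw_j=0$ and $w_j>-1$ we get
\[
 0\le\bar w\le m/(N-m),\qquad-1<w_1\le\dots\le w_{m+1}\le\bar w.
\]
Hence $\sum_{j>m}w_j^2\to\infty$. By \eqref{eqn:rate}, $J':=\nu\sum_{j>m}(w_j-\log(1+w_j))\to\infty$ as well.

We claim that $s\ge1/8$ for large $N$. If $s<1/8$, then $a_N\le a_{m+1}+1/4$. As $a_{m+1}\le w_{m+1}\le\bar w$, this gives $a_N\le1/2$ for large $N$. The map $a\mapsto a/(1-a)$ is $4$-Lipschitz on $(-\infty,1/2]$, so
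\[
 \sum_{j>m}w_j^2=\sum_{j>m}(w_j-\bar w)^2+(N-m)\bar w^2\le16s^2+\frac{m^2}{N-m}\le1.
\]
This is impossible for large $N$, which proves the claim.

Finally, $\bar a<1$ and $w_j>-1$, so
\[
 N\ge e^J=e^{J'}\prod_{j\le m}\big(e^{w_j}(1-a_j)\big)^\nu\ge e^{J'-\nu m}\prod_{j\le m}(\bar a-a_j)^\nu.
\]
By \eqref{eqn:Dm}, $D_m(A_N)\ge(8e)^{-\nu m}e^{J'}\to\infty$.
\end{proof}

\subsection{The Weibull case and its deformations.}

\begin{lem}\label{lem:weibull}
Suppose that $\sigma$ is bounded. Then there are $m\ge1$, $Y\in\mathcal Y$, $y_0\in\R$, and $\kappa>0$ such that, along a further subsequence, $D_m(A_N)$ is bounded and
\[
 N\P(\zeta>x)\to\kappa\,\E\,(Y+y_0-x)_+^{\nu m}\qquad\text{for every }x\in\R.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:chaos} and Chebyshev's inequality, $\Phi(0)\ge e^{-K}(1/324-\sigma^2/K^2)$ for every $K>0$. So $\Phi(0)$ is bounded away from zero, and $J=\log N+\OO(1)$.

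Pass to a subsequence along which $w_j$ converges for each fixed $j$, and let $m$ be the number of limits equal to $-1$. It is finite because $\sigma$ is bounded. It is positive, since otherwise $J=\OO(\sigma^2)=\OO(1)$. The $w_j$ with $j>m$ stay away from $-1$, and $\sum_{j>m}w_j=-\sum_{j\le m}w_j\to m$. For $j>m$, both $a_j$ and $\log(1+w_j)$ equal $w_j+\OO(w_j^2)$. Therefore
\begin{equation}\label{eqn:bounded}
 \sum_{j>m}a_j^2,\qquad\sum_{j>m}a_j,\qquad\text{and}\qquad\log Q,\quad\text{where }Q:=\prod_{j>m}(1+w_j)^{-\nu},
\end{equation}
are all bounded. By Lemma \ref{lem:chaos} we may assume that $X_N:=\sum_{j>m}a_jg_j$ converges in distribution to $Y+y_0$ with $Y\in\mathcal Y$, that all moments of $X_N$ are bounded, and that $Q\to Q_\infty\in(0,\infty)$.

Now undo the substitution \eqref{eqn:substitution} in the coordinates $j>m$. For large $N$ this gives $\Phi(x)=Q\,\E\Psi_N(X_N-x)$, where
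\[
 \Psi_N(r):=\int_{(0,\infty)^m}\one\Big\{\sum_{j\le m}|w_j|u_j<r\Big\}\prod_{j\le m}\frac{u_j^{\nu-1}e^{-(1+w_j)u_j}}{\Gamma(\nu)}\diff u_1\cdots\diff u_m.
\]
Since $w_j\to-1$ for $j\le m$, Dirichlet's integral shows that $\Psi_N(r)\le Cr_+^{\nu m}$, and that $\Psi_N(r)\to r_+^{\nu m}/\Gamma(\nu m+1)$ locally uniformly. By uniform integrability,
\[
 \Phi(x)\to\frac{Q_\infty}{\Gamma(\nu m+1)}\,\E\,(Y+y_0-x)_+^{\nu m}.
\]
The limit is continuous in $x$. It is positive at $x=0$, by the first line of the proof. The stated convergence now follows from \eqref{eqn:sandwich}.

By \eqref{eqn:bounded}, $s$ is bounded and $\bar a\to0$. For $j\le m$ we have $a_j\to-\infty$, so
\[
 \prod_{j\le m}(\bar a-a_j)^\nu\sim\prod_{j\le m}(1-a_j)^\nu=e^J/Q\ge cN.
\]
Hence $D_m(A_N)$ is bounded, by \eqref{eqn:Dm} when $s>0$ and by definition when $s=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}.}

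Every subsequence has a further subsequence along which $\sigma$ diverges or is bounded. In the first case, Lemma \ref{lem:gumbel} and \eqref{eqn:criterion} give the limit $\Lambda$. In the second case, Lemma \ref{lem:weibull} and \eqref{eqn:criterion} give the limiting distribution function $x\mapsto H_{m,\kappa'Y}(\kappa'(x-y_0))$, where $\kappa'=\kappa^{1/(\nu m)}$. All these limits are continuous, hence nondegenerate. By Khinchin's convergence of types theorem, a nondegenerate limit under any other normalization has one of these types.

We have $-\log H_{m,Y}(x)\sim|x|^{\nu m}$ as $x\to-\infty$, so $H_{m,Y}$ is never of Gumbel type. By Lemma \ref{lem:weibull}, each of the conditions (a) and (c) therefore forces $\sigma\to\infty$. Conversely, $\sigma\to\infty$ implies (b) and (c) by Lemma \ref{lem:gumbel}, and (b) implies (a). This proves the second part.

It remains to realize a given $H_{m,Y}$. Let $n=\lfloor\sqrt N\rfloor$, and let $\omega_1',\dots,\omega_{2n}'$ consist of $\omega_1,\dots,\omega_n$ followed by $n$ copies of $\omega_0/\sqrt{\nu n}$. Then $Y_N:=\sum_j\omega_j'(g_j-\nu)$ converges to $Y$ in distribution, with all moments bounded. Define $\ell>0$ by $\ell^{\nu m}=N/\Gamma(\nu m+1)$, and for large $N$ take
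\[
 A_N=\nu\diag(\underbrace{-\ell,\dots,-\ell}_{m},\omega_1',\dots,\omega_{2n}',0,\dots,0).
\]
By \eqref{eqn:gamma}, $\ip{\by,A_N\by}-\nu\sum_j\omega_j'\overset d=Y_N-\ell G$, where $G$ is an independent $\mathrm{Gamma}(\nu m)$ variable. The function $r\mapsto N\P(\ell G<r)$ is bounded by $r_+^{\nu m}$ and converges to it locally uniformly. Hence
\[
 N\P(Y_N-\ell G>x)\to\E\,(Y-x)_+^{\nu m}.
\]
Since $\rank(A_N)=\OO(\sqrt N)$, \eqref{eqn:main2} shows that $NM_N-\nu\sum_j\omega_j'$ has limiting distribution function $H_{m,Y}$. \qed

\begin{thebibliography}{LTBM08}
\small

\bibitem[AAR99]{AAR99} G.~E. Andrews, R.~Askey, and R.~Roy. \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem[BBS26]{BBS26} Z.~Bao, T.~Bucht, and K.~Schnelli. Order statistics for edge eigenvectors of Wigner matrices. arXiv:2606.17425, 2026.

\bibitem[BL22]{BL22} L.~Benigni and P.~Lopatto. Fluctuations in local quantum unique ergodicity for generalized Wigner matrices. \emph{Comm. Math. Phys.} 391, 2022.

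\bibitem[BL26]{BL26} L.~Benigni and P.~Lopatto. Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419, 2026.

\bibitem[CES21]{CES21} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388, 2021.

\bibitem[CES22]{CES22} G.~Cipolloni, L.~Erd\H{o}s, and D.~Schr\"oder. Rank-uniform local law for Wigner matrices. \emph{Forum Math. Sigma} 10, e96, 2022.

\bibitem[Dan54]{Dan54} H.~E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25, 1954.

\bibitem[DGS75]{DGS75} P.~Delsarte, J.-M. Goethals, and J.~J. Seidel. Bounds for systems of lines, and Jacobi polynomials. \emph{Philips Res. Rep.} 30, 1975.

\bibitem[DF87]{DF87} P.~Diaconis and D.~Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.

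\bibitem[EM24]{EM24} L.~Erd\H{o}s and B.~McKenna. Extremal statistics of quadratic forms of GOE/GUE eigenvectors. \emph{Ann. Appl. Probab.} 34(1B):1623--1662, 2024. Numbering follows arXiv:2208.12206.

\bibitem[Fre74]{Fre74} D.~Freedman. The Poisson approximation for dependent events. \emph{Ann. Probab.} 2, 1974.

\bibitem[GLTZ17]{GLTZ17} S.~Goldstein, J.~L. Lebowitz, R.~Tumulka, and N.~Zangh\`i. Any orthonormal basis in high dimension is uniformly distributed over the sphere. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53, 2017.

\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Jia05]{Jia05} T.~Jiang. Maxima of entries of Haar distributed matrices. \emph{Probab. Theory Related Fields} 131, 2005.

\bibitem[Jia06]{Jia06} T.~Jiang. How many entries of a typical orthogonal matrix can be approximated by independent normals? \emph{Ann. Probab.} 34, 2006.

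\bibitem[JM19]{JM19} T.~Jiang and Y.~Ma. Distances between random orthogonal matrices and independent normals. \emph{Trans. Amer. Math. Soc.} 372, 2019.

\bibitem[KKL88]{KKL88} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, 1988.

\bibitem[KR11]{KR11} B.~Klartag and O.~Regev. Quantum one-way communication can be exponentially stronger than classical communication. In \emph{Proc. 43rd STOC}, 2011. arXiv:1009.3640.

\bibitem[Koo73]{Koo73} T.~Koornwinder. The addition formula for Jacobi polynomials and spherical harmonics. \emph{SIAM J. Appl. Math.} 25, 1973.

\bibitem[LTBM08]{LTBM08} A.~Lakshminarayan, S.~Tomsovic, O.~Bohigas, and S.~N. Majumdar. Extreme statistics of complex random and quantum chaotic states. \emph{Phys. Rev. Lett.} 100, 044103, 2008.

\bibitem[LM00]{LM00} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.

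\bibitem[MM20]{MM20} E.~S. Meckes and M.~W. Meckes. Random matrices with prescribed eigenvalues and expectation values for random quantum states. \emph{Trans. Amer. Math. Soc.} 373, 2020.

\bibitem[NP12]{NP12} I.~Nourdin and G.~Poly. Convergence in law in the second Wiener/Wigner chaos. \emph{Electron. Commun. Probab.} 17, 2012.

\bibitem[Osm26]{Osm26} M.~Osman. Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices. arXiv:2609.11630, 2026.

\bibitem[Ste20]{Ste20} K.~Stewart. Total variation approximation of random orthogonal matrices by Gaussian matrices. \emph{J. Theoret. Probab.} 33, 2020.

\bibitem[SHU21]{SHU21} S.~Sugimoto, R.~Hamazaki, and M.~Ueda. Test of the eigenstate thermalization hypothesis based on local random matrix theory. \emph{Phys. Rev. Lett.} 126, 120602, 2021.

\bibitem[Yam78]{Yam78} M.~Yamazato. Unimodality of infinitely divisible distribution functions of class $L$. \emph{Ann. Probab.} 6, 1978.

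\end{thebibliography}

\end{document}
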